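# On the irreversibility of entanglement distillation beyond LOCC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether entanglement distillation becomes reversible when both the preparation and the distillation may use operations beyond LOCC. We first consider the full $(d^2-1)$ parameter family of Bell-diagonal states in arbitrary dimension $d\times d$, and more generally any family defined by a local symmetry with commutative commutant. If such a state has full rank and its partial transpose is invertible and not positive, we prove that its PPT entanglement cost strictly exceeds its PPT distillable entanglement. The nontrivially reversible states therefore have measure zero. For maximally correlated states we find all reversible cases, for every class of operations from LOCC up to the non-entangling or PPT-preserving maps: they are exactly the quasi-pure states. In particular, non-entangling operations are irreversible already for two qubits. Both results allow a loan of pure state entanglement in either direction.

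## I. Introduction

Entanglement can be spent to prepare a state and can be extracted from it again. The optimal rates of the two processes are the *entanglement cost* $E_c$ and the *distillable entanglement* $E_D$. For pure states they coincide [1]. For mixed states they may differ, and one would like to know how often this happens and whether it is due merely to the restriction to local operations and classical communication (LOCC).

Vollbrecht, Werner and Wolf [2], extending a two-qubit result [3], settled the first question for a $(d-1)$ parameter family of states. Except for finitely many *quasi-pure* members, the LOCC cost exceeds the distillable entanglement. This holds even if the distillation may use borrowed pure entanglement and operations that completely preserve the positivity of the partial transpose (PPT operations). The classification was later extended to maximally correlated states [4, 5], and more general states are treated in [6]. All these results concern preparation by LOCC.

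Once the preparation may use PPT operations too, the answer can change: the antisymmetric Werner state becomes reversible [7]. Wang and Duan [8] found states that remain irreversible, and examples of full rank were given in [9]. Lami and Regula [10] found a two-qutrit state that is irreversible even under non-entangling operations. Further examples and stronger forms of irreversibility appear in [11].

The closest results to ours use explicit analytic families of operators. Lami [12] showed that the PPT distillable entanglement of a qutrit Werner state lies below the regularized Rains bound. Barber and Pirandola [13] proved the same for entangled two-qubit Bell-diagonal states of full rank and for mixed entangled isotropic states. Since that bound is at most the PPT cost, these states are irreversible.

We extend the result of [2] in two ways, each time enlarging both the family of states and the class of preparations.

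1. Under PPT operations, irreversibility is generic among *all* Bell-diagonal states in every dimension, with an explicit exceptional set (Theorem 1). The proof covers every local symmetry with commutative commutant and does not compute either rate.
2. A maximally correlated state is reversible only if it is quasi-pure, even when both processes may use non-entangling or PPT-preserving maps (Theorem 2). To our knowledge, this gives the first two-qubit states that are irreversible under non-entangling operations.

The Appendix bounds the undistillable entanglement $E_c-E_D$ explicitly for the family of [2].

The use of analytic families and Hirschman's inequality to bound PPT distillation is due to [12]. The positivity of the coefficients of a test polynomial was exploited in [13, 14]. We apply these tools to the preparation as well, and use an extremal family in place of an explicit one. We start by fixing the setting and recalling what we need from complex analysis.

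## II. Preliminaries

### A. States under consideration

All Hilbert spaces are finite dimensional, and $\Gamma$ denotes the partial transpose. A state is NPT if $\rho^\Gamma\not\geq0$.

Let $G$ be a compact group of local unitaries $U_A\otimes U_B$ whose commutant $\mathcal A$ is commutative. If $\Pi_1,\dots,\Pi_m$ are the minimal projections of $\mathcal A$, the $G$-invariant states are

$$\rho=\sum_{i=1}^m p_i\,\frac{\Pi_i}{\operatorname{tr}\Pi_i},\tag{1}$$

with $p$ a probability vector. We call these states *symmetric*. The main example is the group generated by $U_{kl}\otimes\overline{U}_{kl}$, where $U_{kl}$ are the Weyl operators on $\mathbb C^d$. Its invariant states are the Bell-diagonal states, with $m=d^2$. Other examples are the Werner, isotropic and $O\otimes O$-invariant states [15], rotationally invariant states of two spins, and graph-diagonal states across any cut.

We call $\rho$ *regular* if $\det\rho\cdot\det\rho^\Gamma\neq0$. This polynomial in $p$ does not vanish at the maximally mixed state. Hence the non-regular states form a closed set of measure zero in each family (1).

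Our second class consists of the *maximally correlated* states

$$\rho_a=\sum_{i,j}a_{ij}\,|ii\rangle\langle jj|,\tag{2}$$

where $a$ is a density matrix. We may assume that all $\Delta_i=a_{ii}$ are positive. The family $\rho_\lambda$ of [2] corresponds to $a_{jk}=d^{-1}\sum_l\lambda_l\,\omega^{l(j-k)}$, with $\omega=e^{2\pi i/d}$ and $\lambda$ a probability vector.

We call $\rho_a$ *quasi-pure* if, after a permutation of the indices, $a$ is a direct sum of blocks of rank one. Then $\rho_a$ is a mixture of pure states that either party can identify without disturbing them (cf. [2, 16]).

### B. Entanglement measures and state transformations

Logarithms are natural, $S$ denotes the Shannon or von Neumann entropy, and $\Phi_K$ is the maximally entangled state of Schmidt rank $K$. A channel $\Lambda$ is a *PPT operation* if $\Gamma\Lambda\Gamma$ is completely positive. Let $\mathcal O_{\max}$ be the class of channels that map separable states to PPT states. It contains the PPT operations, the PPT-preserving maps and the non-entangling maps.

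For a given class of channels, we consider sequences of transformations

$$\rho^{\otimes n}\otimes\Phi_L\to\Phi_K\quad\text{(distillation)},\qquad \Phi_K\to\rho^{\otimes n}\otimes\Phi_L\quad\text{(preparation)},$$

whose trace-norm error tends to zero. Here $K$ and $L$ depend on $n$, and $\Phi_L$ is a loan. The optimal net rates $\lim n^{-1}\log(K/L)$ are $E_D$ and $E_c$. By a diagonal argument, each is attained by a single sequence of channels $\Lambda_n$. Forbidding the loan or shrinking the class can only widen the gap $E_c-E_D$.

For an optimal preparation put $X_n=\langle\Phi_L|\Lambda_n(\Phi_K)|\Phi_L\rangle$. If $\Lambda_n\in\mathcal O_{\max}$, then

$$X_n\geq0,\qquad \operatorname{tr}X_n\leq1,\qquad \|X_n-\rho^{\otimes n}\|_1\to0,\qquad \|X_n^\Gamma\|_1\leq e^{n(E_c+o(1))}.\tag{3}$$

To see the last bound, write $\Phi_K=K\sigma_+-(K-1)\sigma_-$ with separable isotropic states $\sigma_\pm$, as in [10]. This gives $\|\Lambda_n(\Phi_K)^\Gamma\|_1\leq2K$. Since $\|\Phi_L^\Gamma\|_\infty=1/L$, we get $\|X_n^\Gamma\|_1\leq 2K/L$.

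For an optimal distillation put $T_n=\langle\Phi_L|\Lambda_n^\dagger(\Phi_K)|\Phi_L\rangle$. If the $\Lambda_n$ are PPT operations, then

$$0\leq T_n\leq\mathbb 1,\qquad \operatorname{tr}T_n\rho^{\otimes n}\to1,\qquad \|T_n^\Gamma\|_\infty\leq e^{-n(E_D+o(1))}.\tag{4}$$

Indeed, $\Gamma\Lambda_n^\dagger\Gamma$ is unital and positive, so $\|\Lambda_n^\dagger(\Phi_K)^\Gamma\|_\infty\leq1/K$ [14], while $\|\Phi_L^\Gamma\|_1=L$.

We will also use the known fact [9] that $E_c>0$ for NPT states. For a short proof, let $Q$ project onto the negative eigenspace of $\rho^\Gamma$, and let $Z=\mathbb 1-\varepsilon Q^\Gamma$. For small $\varepsilon>0$ we have $Z>0$ and $\|Z^\Gamma\|_\infty\leq1$, so $\operatorname{tr}X_nZ^{\otimes n}\leq\|X_n^\Gamma\|_1$. The law of large numbers in an eigenbasis of $Z$ gives

$$E_c\geq\operatorname{tr}\rho\log Z=-\varepsilon\operatorname{tr}\rho^\Gamma Q+O(\varepsilon^2)>0.$$

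### C. Complex interpolation

We use the following standard facts about bounded holomorphic functions on a disc or a strip [17].

- They have boundary values almost everywhere (a.e.), and these are nonzero a.e. unless the function vanishes identically.
- The logarithm of the modulus is at most the Poisson integral of its boundary values.
- If two such functions on opposite sides of a segment have the same boundary values a.e. on it, they continue each other. In particular, Schwarz reflection applies.

Let $\Sigma=\{0<\operatorname{Re}z<1\}$ and $0<\theta<1$. Hirschman's inequality [18] states that if $f$ is bounded and holomorphic on $\Sigma$ with $|f(it)|\leq1$ a.e., then

$$\log|f(\theta)|\leq\theta\int_{\mathbb R}\beta_\theta(t)\log|f(1+it)|\,dt,\qquad \beta_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)}.\tag{5}$$

The weight $\beta_\theta$ is a probability density.

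On $\mathbb C^m$ we write $\langle u,v\rangle=\sum_iu_iv_i$. Products, quotients, logarithms and inequalities between vectors are understood componentwise. Let $\nu_0,\nu_1$ be two norms invariant under complex conjugation. A function $V:\Sigma\to\mathbb C^m$ is *admissible* if it is bounded and holomorphic, $V(\bar z)=\overline{V(z)}$, and

$$\nu_j\big(V(j+it)\big)\leq1\quad\text{a.e., for }j=0,1.$$

It is *dual admissible* if the same holds for the dual norms $\nu_0^*,\nu_1^*$.

We need Calderón's duality theorem [19] in the following form:

> For each $\theta\in(0,1)$, the values $V(\theta)$ of admissible functions form a compact convex symmetric neighbourhood of $0$ in $\mathbb R^m$. Its polar is the set of values $U(\theta)$ of dual admissible functions.

These sets are the real sections of the closed unit balls of the two interpolation spaces. Every point of a closed ball is attained, by Montel's theorem. The symmetry condition is obtained by averaging $V(z)$ with $\overline{V(\bar z)}$.

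## III. Generic irreversibility

Throughout this section the operations are PPT operations. Our goal is the following statement.

**Theorem 1.** *Every regular symmetric NPT state satisfies $E_c>E_D$.*

We will show that reversibility forces an exact identity between certain holomorphic functions. Continuing this identity from $z=0$ to $z=2$ will give $E_c=0$.

### A. An extremal pair

Identify a vector $W\in\mathbb C^m$ with the operator $\sum_iW_i\Pi_i$, and a vector $M\in\mathbb C^m$ with $\sum_iM_i\Pi_i/\operatorname{tr}\Pi_i$. Then $\operatorname{tr}WM=\langle W,M\rangle$, and $p$ represents $\rho$. We take

$$\nu_0(W)=\max_i|W_i|,\quad \nu_1(W)=\|W^\Gamma\|_\infty,\qquad \nu_0^*(M)=\sum_i|M_i|,\quad \nu_1^*(M)=\|M^\Gamma\|_1.$$

The last norm is indeed dual to $\nu_1$, because averaging an operator $Y$ over $G$ maps it into $\mathcal A$, preserves $\operatorname{tr}YM$, and does not increase $\|Y^\Gamma\|_\infty$.

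Each of the two processes defines homogeneous polynomials $P_n$ of degree $n$:

| process | $P_n$ | norms | $\kappa$ | $\eta(q)$ |
|---|---|---|---|---|
| preparation | $\operatorname{tr}X_nW^{\otimes n}$ | $\nu_0,\nu_1$ | $E_c$ | $0$ |
| distillation | $\operatorname{tr}T_nM^{\otimes n}$ | $\nu_0^*,\nu_1^*$ | $-E_D$ | $S(q)$ |

In both cases $\eta$ is a continuous concave function on probability vectors. With the norms of the respective row written as $\nu_0,\nu_1$, the following properties hold.

- **(a)** $|P_n(v)|\leq\nu_0(v)^n$ and $|P_n(v)|\leq e^{n(\kappa+o(1))}\nu_1(v)^n$, uniformly in $v$.
- **(b)** The coefficient of the monomial $\prod_iv_i^{nq_i}$ lies in $[0,e^{n\eta(q)}]$.
- **(c)** $\liminf_n n^{-1}\log P_n(v)\geq\langle p,\log v\rangle+\eta(p)$ for all $v>0$.

Property (a) follows from (3) and (4). For (b) and (c), let $x$ be a string of $n$ labels and $\Pi_x$ the corresponding product projection. In the first row, $x$ contributes the coefficient $\operatorname{tr}X_n\Pi_x\geq0$. These numbers sum to at most one, and their sum over $p$-typical strings tends to one. In the second row, $x$ contributes $t(x)=\operatorname{tr}T_n\Pi_x/\operatorname{tr}\Pi_x\in[0,1]$. There are at most $e^{nS(q)}$ strings of type $q$, and the sum of $t(x)\prod_kp_{x_k}$ over typical strings tends to one. This proves (b) and (c).

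By (a) and (5), every function $V$ that is admissible for the norms of the row satisfies

$$|P_n(V(s))|\leq e^{ns(\kappa+o(1))},\qquad 0<s<1.\tag{6}$$

An *extremal pair at $\theta$* consists of an admissible $W(z)$ and a dual admissible $M(z)$ such that

$$W(\theta)>0,\qquad W(\theta)M(\theta)=p.$$

Such a pair exists for every $\theta$. Since $p>0$, the function $\langle p,\log w\rangle$ has a maximizer $w>0$ among the positive values $W(\theta)$ of admissible functions. The first-order condition says that $p/w$ lies in the polar set, and Calderón's theorem supplies $M$.

Applying (6) and (c) to both rows gives

$$\theta E_D\leq\langle p,\log W(\theta)\rangle\leq\theta E_c.\tag{7}$$

For small $\theta$ we can control the pair near the origin.

**Proposition 1.** *Let $\rho$ be regular. There is an $r>0$ such that every extremal pair at $\theta=r/2$ extends holomorphically to the disc $|z|<r$. Moreover, $W$ and $M$ are positive on $(-r,r)$, $W(0)=\mathbb 1$, and $M(0)^\Gamma$ is invertible.*

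*Proof.* The function $\langle W,M\rangle$ is bounded in modulus by one and equals one at $\theta$. Hence

$$\langle W(z),M(z)\rangle=1\quad\text{on }\Sigma.\tag{8}$$

Put $N=WM$. On the imaginary axis $|W_i|\leq1$ and $\sum_i|M_i|\leq1$, so (8) implies

$$N_i(it)=W_i(it)M_i(it)=|M_i(it)|\quad\text{a.e.}\tag{9}$$

Thus $N$ extends by reflection to $|\operatorname{Re}z|<1$. All admissible and dual admissible functions are bounded by a constant depending only on $G$. Cauchy's estimate therefore gives

$$|N_i(z)-p_i|\leq c\,|z-\theta|\qquad\text{for }|z|\leq\tfrac12,\ \theta\leq\tfrac12,$$

with $c$ independent of $\theta$ and of the pair. Choose $r\leq\frac12$ so that $2cr<\min_ip_i$, and so that every real vector whose components are within $2cr$ of those of $p$ has an invertible partial transpose. Set $\theta=r/2$.

On the right half of the disc $|z|<r$, the function $1/W_i=M_i/N_i$ is bounded. By (9), $|W_i|=1$ a.e. on the vertical diameter. Hence $W_i(-\bar z)=1/\overline{W_i(z)}$ extends $W_i$ to the disc without zeros. The extension is real on $(-r,r)$ and positive at $\theta$, so it is positive on $(-r,r)$ and $W_i(0)=1$. Finally, $M=N/W$ is positive on $(-r,r)$, and $M(0)=N(0)$ is within $2cr$ of $p$. ∎

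We fix this value of $\theta$ from now on.

### B. Consequences of positivity

The next proposition exploits the positivity of $X_n$ and $T_n$, through (b). Its proof adapts the Hahn–Banach argument familiar from $H^\infty$ extremal problems and from polynomial hulls with convex fibres [17, 20].

**Proposition 2.** *Suppose that (a)–(c) hold. Let $V$ be admissible, with positive components bounded away from zero on $(0,\theta]$, and suppose that*

$$\langle p,\log V(\theta)\rangle+\eta(p)=\kappa\theta.\tag{10}$$

*Then there is a dual admissible $U$ with $U(\theta)V(\theta)=p$ such that, for all $0<s<\theta/2$, the vector $q=U(s)V(s)$ is a probability vector and*

$$\langle q,\log V(s)\rangle+\eta(q)\geq\kappa s.\tag{11}$$

*Proof.* For $0<s\leq\theta/2$ and a probability vector $q$, define

$$\ell_s(q)=\max\{0,\ \kappa s-\langle q,\log V(s)\rangle-\eta(q)\},\qquad Q_s=\{q:\ell_s(q)=0\}.$$

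The set $Q_s$ is compact and convex, and consists of the probability vectors satisfying (11).

*Step 1: a bound on the real axis.* The coefficients of $P_n$ are nonnegative. By (b) and (6), the coefficient belonging to $q$ is at most

$$\exp\Big[n\Big(\min\{\eta(q),\ \kappa s-\langle q,\log V(s)\rangle\}+o(1)\Big)\Big].$$

There are at most $(n+1)^m$ monomials. Hence, uniformly in $s$ and in $v\in\mathbb C^m$,

$$\frac1n\log|P_n(v)|\leq\kappa s+\max_q\Big\{\big\langle q,\log|v/V(s)|\big\rangle-\ell_s(q)\Big\}+o(1).\tag{12}$$

*Step 2: a variation on the slit strip.* The domain $\Omega=\Sigma\setminus(0,\theta/2]$ is simply connected. Let $\varphi$ map the unit disc conformally onto $\Omega$, with $\varphi(0)=\theta$ and $\varphi'(0)>0$, so that $\varphi(\bar\zeta)=\overline{\varphi(\zeta)}$. Apart from finitely many points, $\varphi$ extends conformally across the unit circle. It maps the circle to the two boundary lines and the two sides of the slit. Let $\mu$ be normalized arc length. For $\zeta$ on the circle set

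$$h(\zeta,v)=\begin{cases}\nu_j(v),&\text{if }\varphi(\zeta)\in j+i\mathbb R,\quad j=0,1,\\[2pt] \displaystyle\max_{q\in Q_s}\operatorname{Re}\langle q,v/V(s)\rangle,&\text{if }\varphi(\zeta)=s\text{ lies on the slit},\end{cases}$$

where a maximum over the empty set is $-\infty$.

Let $\delta(\zeta)$ be a polynomial with coefficients in $\mathbb R^m$. For small $\varepsilon>0$ consider the bounded holomorphic function

$$F_n(\zeta)=e^{-n\kappa\varphi(\zeta)}\,P_n\big(V(\varphi(\zeta))+\varepsilon\delta(\zeta)\big).$$

It satisfies $\log|F_n(0)|\leq\int\log|F_n|\,d\mu$. By (c) and (10),

$$\liminf_n\frac1n\log|F_n(0)|\geq\varepsilon\,\langle p/V(\theta),\delta(0)\rangle-O(\varepsilon^2).$$

On the arcs mapped to the line $j+i\mathbb R$, property (a) gives $n^{-1}\log|F_n|\leq\varepsilon\nu_j(\delta)+o(1)$. On the arcs mapped to the slit, (12) and the inequality $\log|1+x|\leq\operatorname{Re}x+|x|^2/2$ give

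$$\frac1n\log|F_n|\leq\varepsilon\max_q\Big\{\operatorname{Re}\langle q,\delta/V(s)\rangle-\frac{\ell_s(q)}{\varepsilon}\Big\}+O(\varepsilon^2)+o(1).$$

By compactness, this maximum decreases to $h(\zeta,\delta(\zeta))$ as $\varepsilon\downarrow0$. Let $n\to\infty$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Monotone convergence yields

$$\langle p/V(\theta),\delta(0)\rangle\leq\int h(\zeta,\delta(\zeta))\,d\mu(\zeta).\tag{13}$$

The choice $\delta=0$ shows that $Q_s$ is nonempty for almost every $s$.

*Step 3: duality.* The right side of (13) is a continuous sublinear functional on the real Banach space $L^1(\mu;\mathbb C^m)$. By the Hahn–Banach theorem, the left side extends to a real-linear functional dominated by it. Write the extension as $\operatorname{Re}\int\langle u,\delta\rangle\,d\mu$ with $u\in L^\infty$.

Testing with indicator functions times vectors from a countable dense set shows that, for almost every $\zeta$, $\operatorname{Re}\langle u(\zeta),v\rangle\leq h(\zeta,v)$ for all $v$. This means that, a.e.,

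$$\nu_j^*(u)\leq1\ \text{ on the line } j+i\mathbb R,\qquad uV(s)\in Q_s\ \text{ on the slit}.\tag{14}$$

Replace $u(\zeta)$ by $\frac12\big(u(\zeta)+\overline{u(\bar\zeta)}\big)$. This preserves (14) and the value of the functional on our polynomials, and it makes the Fourier coefficients of $u$ real. Therefore

$$\int u\,d\mu=p/V(\theta),\qquad \int u\,\zeta^k\,d\mu=0\quad(k\geq1).$$

So $u$ is the boundary value of a bounded holomorphic function on the disc, with $u(0)=p/V(\theta)$.

The function $U=u\circ\varphi^{-1}$ on $\Omega$ satisfies $U(\bar z)=\overline{U(z)}$. By (14) it is real a.e. on the slit, so its boundary values on the two sides agree. Thus $U$ extends holomorphically across the slit, and the tip is a removable singularity. By (14), $U$ is dual admissible and satisfies (11) for almost every $s$. Continuity gives (11) for all $0<s<\theta/2$. ∎

Now assume, contrary to Theorem 1, that $E_c\leq E_D$. Then both inequalities in (7) are equalities for every extremal pair. We write $E=E_c=E_D$.

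Take an extremal pair and apply Proposition 2 to the preparation, with $V=W$. Its hypotheses hold by Proposition 1 and (7). We obtain a dual admissible function, which we now call $M$, such that $(W,M)$ is extremal and $N=WM$ satisfies

$$\langle N(s),\log W(s)\rangle\geq Es,\qquad0<s<\theta/2.$$

Next apply Proposition 2 to the distillation, with $V=M$. Again Proposition 1 and (7) give the hypotheses. We obtain an extremal pair $(\widetilde W,M)$. By (9), $\widetilde W_iM_i=|M_i|=W_iM_i$ a.e. on the imaginary axis. Since $M_i\neq0$ a.e., it follows that $\widetilde W=W$. Now (11) reads

$$-Es\leq\langle N(s),\log M(s)\rangle+S(N(s))=-\langle N(s),\log W(s)\rangle.$$

The two inequalities together give the identity we were looking for:

$$\langle N(s),\log W(s)\rangle=Es,\qquad0<s<\theta/2.\tag{15}$$

### C. Continuation across the second boundary

Consider the matrix functions

$$A(z)=W(z)^\Gamma,\qquad B(z)=M(z)^\Gamma,\qquad C(z)=A(z)B(z).$$

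By Proposition 1, $A(0)=\mathbb 1$ and $B(0)$ is invertible. Hence $B$ is invertible a.e. on the line $\operatorname{Re}z=1$. On this line we also have $\|A\|_\infty\leq1$ and $\|B\|_1\leq1$ a.e., and $\operatorname{tr}AB=1$ by (8).

Write the polar decomposition $B=u|B|$. The contraction $Au$ satisfies $\operatorname{tr}Au|B|=\operatorname{tr}|B|$ with $|B|>0$, which forces $Au=\mathbb 1$. So, a.e. on the line, $A$ is unitary and $C=|B|$ is Hermitian.

With $z^*=2-\bar z$, define on the mirror image of $\Sigma\cup\{|z|<r\}$

$$C(z)=C(z^*)^\dagger,\qquad A(z)=\big[A(z^*)^\dagger\big]^{-1},\qquad B(z)=A(z)^{-1}C(z).\tag{16}$$

These functions are meromorphic. The first formula continues $C$ holomorphically across the whole line. Since $\det C\not\equiv0$, there is a point $z_1$ on the line with $\det C(z_1)\neq0$. To the left of the line and near $z_1$, the inverse $A^{-1}=BC^{-1}$ is bounded. The two definitions of $A$ are therefore bounded near $z_1$, and their boundary values agree by unitarity. They join holomorphically near $z_1$, and so do the two definitions of $B$.

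Thus $W=A^\Gamma$ and $M=B^\Gamma$ extend meromorphically to a connected open set containing both $0$ and $2$. They remain in $\mathcal A$ by the identity theorem. At $z=2$, formula (16) gives $A(2)=\mathbb 1$ and $B(2)=B(0)$. In other words,

$$W_i(2)=1,\qquad N_i(2)=M_i(0)\in\mathbb R.$$

Continue (15) to $z=2$ along a path that avoids the zeros and poles of all $W_i$ and $M_i$. Each $\log W_i$ arrives at a value $2\pi i\,k_i$ with $k_i\in\mathbb Z$, so

$$2E=2\pi i\sum_iM_i(0)\,k_i.$$

The left side is real and the right side is purely imaginary. Hence $E=0$, which is impossible for an NPT state by Sec. II B. This proves Theorem 1. ∎

In every dimension, therefore, the NPT Bell-diagonal states that are reversible under PPT operations lie in the null set $\det\rho\cdot\det\rho^\Gamma=0$. PPT states have $E_c=E_D=0$ and are trivially reversible.

For NPT Werner states, isotropic states and two-qubit Bell-diagonal states, $\rho^\Gamma$ is always invertible. The theorem then recovers the irreversibility implied by [12, 13]. Combined with [7], it also classifies the Werner states completely: *an NPT Werner state is reversible under PPT operations if and only if it is the antisymmetric state.*

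## IV. Quasi-pure states

The states $\rho_\lambda$ are rank deficient, so Theorem 1 does not apply to them. For these, and for all maximally correlated states, we can give a complete answer under much larger classes of operations.

**Theorem 2.** *Consider any class of operations that contains LOCC and is contained in $\mathcal O_{\max}$. Then $E_c(\rho_a)=E_D(\rho_a)$ if and only if $\rho_a$ is quasi-pure.*

The distillable entanglement is the same for all these classes:

$$E_D(\rho_a)=S(\Delta)-S(a).\tag{17}$$

Hashing attains this rate [21]. For the converse we follow [14]. The state $\sigma=\sum_i\Delta_i|ii\rangle\langle ii|$ is separable, and $\Phi_L\leq L\tau_L$ for the separable state $\tau_L=L^{-1}\sum_j|jj\rangle\langle jj|$. A PPT state has overlap at most $1/K$ with $\Phi_K$. Hence $\operatorname{tr}T_n\sigma^{\otimes n}\leq L/K$ for every channel in $\mathcal O_{\max}$, while $\operatorname{tr}T_n\rho_a^{\otimes n}\to1$. Stein's lemma [22] gives $E_D\leq D(\rho_a\|\sigma)=S(\Delta)-S(a)$.

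For the cost we use the following estimate. Powers of $a$ are taken to be zero on its kernel.

**Proposition 3.** *Let $0<\theta<1$. Let $Y(z)$ be a bounded holomorphic matrix function on $\Sigma$, continuous on its closure, with $\|Y(it)\|_\infty\leq1$ and $Y(\theta)=a^\theta$. Suppose that the functions*

$$g_i(t)=\max_j\frac{\max\{|Y_{ij}(1+it)|,\ |Y_{ji}(1+it)|\}}{\sqrt{\Delta_i\Delta_j}}$$

*are at most one. Then*

$$E_c(\rho_a)-E_D(\rho_a)\geq-\sum_i\Delta_i\int\beta_\theta(t)\log g_i(t)\,dt.\tag{18}$$

*Proof.* Call a string $I$ of $n$ indices typical if its frequencies differ from $\Delta$ by at most $n^{-1/3}$. Define a matrix $x$ by $x_{IJ}=\langle II|X_n|JJ\rangle$ for typical $I,J$, and $x_{IJ}=0$ otherwise. By (3), $x\geq0$, $\operatorname{tr}x\leq1$, and $\|x-a^{\otimes n}\|_1\to0$.

If $|y_{IJ}|\leq1$, the partial transpose of $\sum y_{IJ}|II\rangle\langle JJ|$ has at most one nonzero entry in each row and column, so its norm is at most one. Consequently

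$$\sum_{I,J}|x_{IJ}|\leq\|X_n^\Gamma\|_1\leq e^{n(E_c+o(1))}.$$

Let $f(z)=\operatorname{tr}xY(z)^{\otimes n}$. Then $|f(it)|\leq1$. Since $x\geq0$, restricting to the typical eigenspace of $a^{\otimes n}$ gives $f(\theta)\geq e^{-n\theta S(a)-o(n)}$.

Put $c_i(t)=g_i(t)\Delta_i\leq1$. Then $|Y_{ij}(1+it)|\leq\sqrt{c_ic_j}$. Only typical strings occur in $x$, so

$$\frac1n\log|f(1+it)|\leq E_c+o(1)+\sum_i\big(\Delta_i-n^{-1/3}\big)\log c_i(t).$$

Insert these bounds into (5), divide by $n\theta$, and let $n\to\infty$. This gives

$$-S(a)\leq E_c-S(\Delta)+\sum_i\Delta_i\int\beta_\theta\log g_i\,dt,$$

which is (18) by (17). ∎

The natural choice is $Y(z)=a^z$. The vectors $v_i=a^{1/2}|i\rangle$ have $\|v_i\|^2=\Delta_i$, and

$$Y_{ij}(1+it)=\langle v_i|a^{it}|v_j\rangle.$$

So $g_i\leq1$ by the Cauchy–Schwarz inequality, and $E_c\geq E_D$. If $\rho_a$ is quasi-pure, preparing its pure components separately by LOCC costs exactly $S(\Delta)-S(a)$. This proves one direction of Theorem 2.

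Suppose now that $\rho_a$ is not quasi-pure, and take $\theta=1/2$. It suffices to find a $Y$ for which some $g_i$ is below one on a set of positive measure. There are two cases.

*Case 1: some $v_k$ is not an eigenvector of $a$.* Keep $Y=a^z$. For each $j$, the function $|\langle v_k|a^{it}|v_j\rangle|^2$ is real analytic in $t$. It therefore equals $\Delta_k\Delta_j$ either on a discrete set or everywhere.

If it does so everywhere, then $t=0$ shows that $v_j$ is parallel to $v_k$. Hence $|\langle v_k|a^{it}|v_k\rangle|=\|v_k\|^2$ for all $t$. This is possible only if $v_k$ is an eigenvector of $a$, which we excluded. The same argument applies to the entries $Y_{jk}$. Thus $g_k<1$ a.e.

*Case 2: every $v_i$ is an eigenvector of $a$.* Here we modify $Y$ on the kernel of $a$, in the spirit of the tempered negativity [10].

The entry $a_{ij}=\langle v_i|v_j\rangle$ vanishes when $v_i$ and $v_j$ have different eigenvalues. So $a$ is a direct sum of multiples of projections. Decompose it into blocks that admit no further splitting of the index set. Since $\rho_a$ is not quasi-pure, one block has the form $\lambda P$, where $P$ is a projection of rank at least two.

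Group the indices of this block into classes $\gamma$ on which the vectors $P|i\rangle$ are parallel. Write $P|i\rangle=\alpha_iu_\gamma$ for $i\in\gamma$, with unit vectors $u_\gamma$, and put

$$w_\gamma=\sum_{i\in\gamma}|\alpha_i|^2,\qquad \phi_\gamma=w_\gamma^{-1/2}\sum_{i\in\gamma}\bar\alpha_i|i\rangle,\qquad R=\sum_\gamma|\phi_\gamma\rangle\langle\phi_\gamma|.$$

For $i\in\gamma$ and $j\in\gamma'$ we have $P_{ij}=\bar\alpha_i\alpha_j\langle u_\gamma|u_{\gamma'}\rangle$. Hence the projection $R$ satisfies $R\geq P$. Also $P\phi_\gamma=\sqrt{w_\gamma}\,u_\gamma$, so $w_\gamma\leq1$. If $w_\gamma=1$, then $u_\gamma=\phi_\gamma$, and $\gamma$ would split off as a block of rank one. Therefore $w_\gamma<1$ for every class.

On this block take

$$Y(z)=\lambda^z\big[P-\varepsilon\,b(z)(R-P)\big],\qquad b(z)=\frac{2z-1}{2z+1},\qquad 0<\varepsilon\leq1,$$

and keep $a^z$ on the other blocks. Then $Y(1/2)=a^{1/2}$ and $\|Y(it)\|_\infty\leq1$.

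On the line $\operatorname{Re}z=1$ we have $|b|\leq1$ and $\operatorname{Re}b\geq1/3$. For $i\in\gamma$ and $j\in\gamma'$,

$$\frac{|Y_{ij}|}{\sqrt{\Delta_i\Delta_j}}=\begin{cases}|1-\varepsilon b\,(w_\gamma^{-1}-1)|,&\gamma=\gamma',\\[2pt] |1+\varepsilon b|\;|\langle u_\gamma|u_{\gamma'}\rangle|,&\gamma\neq\gamma'.\end{cases}$$

The first expression is below one for small $\varepsilon$, because $|1-xb|^2\leq1-\frac23x+x^2$ for $x>0$. The second is below one for small $\varepsilon$, because $u_\gamma$ and $u_{\gamma'}$ are not parallel. Both bounds are uniform in $t$. Hence $g_i<1$ for every index of the block, and Theorem 2 follows. ∎

The finitely many states $\rho_\lambda$ found to be reversible in [2] are thus the only reversible members of that family, for every class of operations up to $\mathcal O_{\max}$.

## V. Conclusion

We have shown that the generic irreversibility found in [2] survives when the preparation is also freed from LOCC. Under PPT operations it holds on the whole Bell-diagonal simplex in every dimension, and in every other symmetric family with commutative commutant. Among maximally correlated states, not even non-entangling operations add a reversible state to the quasi-pure ones.

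Theorem 1 gives no explicit size for the gap, and it does not classify the non-regular symmetric states, some of which are reversible. Its proof uses the commutativity of $\mathcal A$ to obtain the identity (15). Whether every full-rank NPT state, without any symmetry, is irreversible under PPT operations is left open.

## Appendix

For the states $\rho_\lambda$, Proposition 3 gives an explicit lower bound on the undistillable entanglement.

**Proposition 4.** *For every class of operations between LOCC and $\mathcal O_{\max}$,*

$$E_c(\rho_\lambda)-E_D(\rho_\lambda)\geq-\int_{\mathbb R}\frac{\pi\,dt}{2(1+\cosh\pi t)}\,\log\max_{k}\Big|\sum_l\lambda_l^{1+it}\omega^{kl}\Big|.\tag{19}$$

*For $d=2$ and $\lambda_0>\lambda_1>0$, with $y=2\log(\lambda_0/\lambda_1)$, this implies*

$$E_c(\rho_\lambda)-E_D(\rho_\lambda)\geq\frac{\lambda_0\lambda_1}{4}\Big(1-\frac{y}{\sinh y}\Big)>0.\tag{20}$$

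*Proof.* Take $Y=a^z$, so that $Y_{jk}(z)=d^{-1}\sum_l\lambda_l^z\,\omega^{l(j-k)}$. All $g_i$ then equal the maximum $g(t)$ appearing in (19). Let $\theta\to0$ in (18). Since $\beta_\theta(t)\to\beta_0(t)=\frac\pi2(1+\cosh\pi t)^{-1}$, Fatou's lemma gives (19).

For $d=2$ we have $g^2=1-2\lambda_0\lambda_1\big(1-|\cos(yt/2)|\big)$. Hence

$$-\log g\geq\lambda_0\lambda_1\big(1-|\cos(yt/2)|\big)\geq\frac{\lambda_0\lambda_1}{4}(1-\cos yt).$$

Now use $\int\beta_0(t)\cos(yt)\,dt=y/\sinh y$. ∎

For $\lambda_{0,1}=(1\pm x)/2$ and $x\to0$, the right side of (20) is $x^2/6+O(x^4)$, while $E_D=x^2/2+O(x^4)$. In the limit of weak entanglement, at least a quarter of the cost of such a two-qubit state is therefore unrecoverable, even by non-entangling operations.
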